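# From Formula-SAT to Binary LCS with One Counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Bringmann reduced satisfiability of size-$s$ formulas on $n$ variables to Longest Common Subsequence (LCS) on strings of length $2^{n/2}s^{1+O(1/\log\log\sigma)}$ over $\sigma$ letters. We give a short, self-contained proof of a stronger statement: two letters and length $O(2^{n/2}s\log s)$ suffice. The same strings also give a reduction to edit distance.

## 1. Introduction

A *formula* is a binary tree of AND and OR gates with literals at the leaves. Its *size* is its number of leaves. We write $x\preceq y$ if $x$ is a subsequence of $y$, $\mathrm{LCS}(x,y)$ for the length of a longest common subsequence, and $\mathrm{ED}(x,y)$ for edit distance with unit-cost insertions, deletions and substitutions. The bracket $[E]$ is 1 if $E$ holds and 0 otherwise. Logarithms are in base 2.

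### Previous results

Abboud, Hansen, Vassilevska Williams and Williams [2] reduced Formula-SAT to LCS and to edit distance on binary strings of length $2^{n/2}s^{O(1)}$, with a large exponent. To my knowledge, the best previous reduction to LCS is the main theorem of Abboud and Bringmann.

> **Theorem A** [1, Theorem 1.3]. Formula-SAT on formulas of size $s$ on $n$ inputs can be reduced, in time $O(N)$, to LCS on two strings of length $N=2^{n/2}s^{1+O(1/\log\log\sigma)}$ over an alphabet of size $\sigma$.

Their proof builds padded LCS gadgets for AND and OR, reuses letters at distant gates, and bounds the unwanted matches that this creates. It also imports the Bonet–Buss depth reduction, an alignment gadget from earlier work, and the reduction of [2] for small $\sigma$.

They give a simpler variant [1, Appendix D], but it needs $\Theta(s)$ letters and still uses depth reduction and the alignment gadget. They leave open the problem of finding an efficient reduction to edit distance.

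### What is new

**Theorem 1.** *Let $F(a,b)$ be a formula of size $s\ge2$ whose variables are split into two groups. Let $a_0,\dots,a_{M-1}$ and $b_0,\dots,b_{M-1}$ be assignments to the respective groups. In time $O(Ms\log s)$ one can construct binary strings $X,Y$ of length $\Theta(Ms\log s)$ such that, with $\rho=|X|-M$, the following are equivalent:*

- *(i) $F(a_i,b_j)=1$ for some $i,j$;*
- *(ii) $\mathrm{ED}(X,Y)<|Y|-\rho$;*
- *(iii) $\mathrm{LCS}(X,Y)>\rho$.*

Listing all assignments to each half of the variables gives
$$N=O(2^{n/2}s\log s)$$
over the binary alphabet. This implies Theorem A for every alphabet size (Section 5).

The proof has three steps.

1. Evaluate the formula with one counter whose *value* is $O(\log s)$.
2. Simulate the counter by the greedy subsequence test.
3. Concatenate the resulting strings, separated by runs of ones.

The greedy test is deterministic, so there are no competing alignments to analyze at the gates. Arbitrary alignments appear only in one counting argument in step 3. The proof needs no depth reduction, no estimate of unwanted matches, and no imported lemma.

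### Sources of ideas

The encoding of a monotone map as a binary word in step 2 is, up to conventions, due to Lohrey [5, Section 3.1]. He proved that subsequence testing is PSPACE-complete for compressed words and $\mathsf{NC}^1$-hard for explicit words. His main construction stores one binary digit per level of the formula, so its counter range is exponential in the depth, and only one of its two words carries the input. Here the range is logarithmic in the size at any depth, and the input is divided between the two words.

Step 1 is related to the evaluation of formulas by narrow planar programs [3]. It also uses the classical register-saving idea of evaluating the larger subtree first (compare [6]). Step 3 is a version of the "1vs1/2vs1" gadget of Bringmann and Künnemann [4, Section 9.2]. Splitting the variables into halves follows Williams [7]. Everything we need is proved below.

## 2. From a formula to a counter

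A *program* is a sequence of instructions acting on one positive integer, the *counter*. There are two kinds of instruction:

- **add $\ell$**: add the value, 0 or 1, of the literal $\ell$;
- **apply $g$**: replace the current value $t$ by $g(t)$, where $g$ is a fixed nondecreasing map from the positive integers to the positive integers.

**Lemma 2.** *For every formula $F$ of size $s$ and every integer $k\ge1$, there is a program $P(F,k)$ of $4s-1$ instructions that, under every assignment, takes each starting value $c\ge 1$ to*
$$
\begin{cases}
c & \text{if } c<k,\\
k+F & \text{if } c=k,\\
c+1 & \text{if } c>k.
\end{cases}
$$
*During this run the counter never exceeds $2(c+\log s)$.*

*Proof.* We use induction on $F$. For a literal $\ell$, the program is
$$
\text{apply } t\mapsto 2t-1;\qquad \text{add }\ell;\qquad \text{apply } t\mapsto\lceil t/2\rceil+[t\ge 2k].
$$
Its result is $c+[2c-1+\ell\ge2k]$, as required, and the counter never exceeds $2c$.

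Otherwise, let $G$ and $H$ be the two subformulas at the root, named so that $H$ has size at most $s/2$. Let $m_k(t)=t-[t>k]$, the nondecreasing map that merges $k$ and $k+1$. Define
$$
\begin{aligned}
P(G\wedge H,k)&:\quad P(G,k);\ \ P(H,k+1);\ \ \text{apply } m_k,\\
P(G\vee H,k)&:\quad P(G,k);\ \ P(H,k);\ \ \text{apply } m_{k+1}.
\end{aligned}
$$
The table lists the counter after each of the three parts.

| Start | AND | OR |
|---|---|---|
| $c<k$ | $c,\ \ c,\ \ c$ | $c,\ \ c,\ \ c$ |
| $c=k$ and $G=0$ | $k,\ \ k,\ \ k$ | $k,\ \ k+H,\ \ k+H$ |
| $c=k$ and $G=1$ | $k+1,\ \ k+1+H,\ \ k+H$ | $k+1,\ \ k+2,\ \ k+1$ |
| $c>k$ | $c+1,\ \ c+2,\ \ c+1$ | $c+1,\ \ c+2,\ \ c+1$ |

In every case the last value is the required one.

The first part obeys the bound on the counter by induction. The second starts from a value at most $c+1$, so it never exceeds
$$2\bigl(c+1+\log(s/2)\bigr)=2(c+\log s).$$
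The third does not increase the counter. Finally, there are three instructions per leaf and one per gate, for a total of $4s-1$. ∎

The program can be written down in time $O(s)$, and each of its maps can be evaluated in constant time.

## 3. From a counter to a subsequence test

Fix $F(a,b)$ of size $s$, and put $w=\lfloor 2+2\log s\rfloor$ and $K=16sw$.

**Lemma 3.** *There are binary strings $x(a)$ and $y(b)$ of length less than $K$, computable in time $O(K)$ from $(F,a)$ and $(F,b)$ respectively, such that for all $a,b,b'$:*

- *(A) $x(a)$ has length at least 2, and begins and ends with $0$;*
- *(B) $x(a)\preceq y(b)$ if and only if $F(a,b)=1$;*
- *(C) changing the last letter of $x(a)$ to $1$ gives a subsequence of $y(b)$;*
- *(D) $x(a)\preceq y(b)\,y(b')$.*

*Proof.* Recall the greedy test for $x\preceq y$. It *scans* $y$ from left to right, and whenever the current letter equals the first remaining letter of $x$, it removes that letter from $x$. The removed part is the longest prefix of $x$ that is a subsequence of $y$. We will store the counter as a run of zeros at the front of what remains of $x$.

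By De Morgan's laws, $\neg F$ is a formula of size $s$. Run $P(\neg F,1)$ from the value 1. By Lemma 2, the counter stays in $\{1,\dots,w\}$ and ends at $2-F(a,b)$. Replace each map $g$ by $\min(g,w)$, which does not change the run.

For each such $g$, let $T_g$ be the string with $w$ zeros and $w$ ones in which the $i$-th zero has exactly $g(i)$ ones before it. This string exists because $g$ is nondecreasing. For example, if $w=3$ and $g$ takes the values $1,1,3$, then $T_g=100110$.

Assign a pair of strings $(u,v)$ to each instruction:

| Instruction | $u$ | $v$ |
|---|---|---|
| add $\ell$, a literal of $a$ | $0^{\ell}$ | empty |
| add $\ell$, a literal of $b$ | $0$ | $0^{1-\ell}$ |
| apply $g$ | $1^w0^w$ | $T_g\,(01)^w$ |

Thus $u$ does not depend on $b$, and $v$ does not depend on $a$.

**Claim.** *If the instruction takes $c$ to $d$, where $1\le c,d\le w$, then for every string $z$, scanning $v$ turns $0^c\,u\,z$ into $0^d z$.*

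For additions this is immediate. For a map, we start with $0^c1^w0^wz$ and have $d=g(c)\ge1$. The scan proceeds as follows.

- The part of $T_g$ up to and including its $c$-th zero removes $0^c$.
- The rest of $T_g$ contains $w-d$ ones, so it leaves $1^d0^wz$.
- The first $d$ copies of $01$ remove $1^d$.
- The other $w-d$ copies remove one zero each, leaving $0^dz$.

This proves the claim.

Let $(u_1,v_1),\dots,(u_m,v_m)$ be the pairs for the $m=4s-1$ instructions, and set
$$
x(a)=0\,u_1\cdots u_m,\qquad y(b)=v_1\cdots v_m\,01 .
$$
Both lengths are at most $4wm+2<K$, and each pair takes time $O(w)$ to write. Property (A) holds because the last instruction is a map, so $u_m=1^w0^w$.

By the claim, scanning $v_1\cdots v_m$ turns $x(a)$ into $0^{2-F(a,b)}$. The final $01$ removes exactly one more zero, which proves (B). In either case, all of $x(a)$ except possibly its last letter is removed before the final 1 of $y(b)$ is read. This proves (C). It also proves (D), since $y(b')$ contains a zero. ∎

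## 4. Choosing a pair: proof of Theorem 1

Write $x_i=x(a_{i\bmod M})$ and $y_j=y(b_{j\bmod M})$. With the separator $S=1^K$, define
$$
X=x_0S\;x_1S\cdots x_{2M-1}S,\qquad
Y=y_0S\;y_1S\cdots y_{3M-1}S .
$$
Call the strings $x_iS$ and $y_jS$ *blocks*. Both $X$ and $Y$ have length $\Theta(MK)=\Theta(Ms\log s)$ and are built in time $O(MK)$.

**(i) implies (ii).** We pair off blocks from left to right using two kinds of step.

- A *short step* pairs one block of $X$ with one block of $Y$. By (C), the first is a subsequence of the second after at most one substitution. By (B), no substitution is needed if the two assignments satisfy $F$.
- A *long step* pairs one block of $X$ with two blocks of $Y$. By (D), no substitution is needed.

Any ordering of $M$ short steps and $M$ long steps uses up both strings exactly.

Suppose $F(a_i,b_j)=1$. Begin with $p=(2i-j)\bmod M$ short steps and $q=(j-i)\bmod M$ long steps. These use $p+q$ blocks of $X$ and $p+2q$ blocks of $Y$, and
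$$p+q\equiv i,\qquad p+2q\equiv j\pmod M.$$
Since $p<M$, we can take a short step next. It pairs $x_iS$ with $y_jS$ and needs no substitution. Take the remaining steps in any order.

Thus at most $M-1$ substitutions make $X$ a subsequence of $Y$. A further $|Y|-|X|$ insertions turn it into $Y$. Hence
$$\mathrm{ED}(X,Y)\le |Y|-|X|+M-1<|Y|-\rho .$$

**(ii) implies (iii).** In an optimal sequence of edits from $X$ to $Y$, the letters of $Y$ that were not created by an insertion or a substitution form a common subsequence. So $\mathrm{LCS}(X,Y)\ge|Y|-\mathrm{ED}(X,Y)>\rho$.

**(iii) implies (i).** Suppose that no pair satisfies $F$. By (B), $x_i\not\preceq y_j$ for all $i,j$.

Fix a matching of letters that realizes a longest common subsequence. Cut $Y$ into $2M$ consecutive, possibly empty, pieces so that each block of $X$ is matched only into its own piece. *Mark* the first letter of each of the $3M$ separators in $Y$.

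**Claim.** *If the piece of a block $x_iS$ contains $r$ marks, then that block has at least $2-r$ unmatched letters.*

Only two cases need proof.

- **Case $r=0$.** The piece is a substring of $S\,y_j$ for some $j$. Suppose at most one letter of the block is unmatched. By (A), $x_i$ has at least two zeros, so the matched letters include a zero followed by $K-1$ ones. Since $S$ has no zeros, all $K$ of these letters are matched inside $y_j$. This contradicts $|y_j|<K$.

- **Case $r=1$.** The piece is a substring of $S\,y_j\,S\,y_{j+1}$ for some $j$. Suppose the whole block is matched. The first and last letters of $x_i$ are zeros, so each is matched in $y_j$ or $y_{j+1}$. They cannot both be matched in $y_j$, because $x_i\not\preceq y_j$. So the last is matched in $y_{j+1}$, and so are the $K$ ones that follow it. This contradicts $|y_{j+1}|<K$.

Summing the claim over the $2M$ blocks shows that at least $2\cdot2M-3M=M$ letters of $X$ are unmatched. Therefore $\mathrm{LCS}(X,Y)\le|X|-M=\rho$. ∎

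## 5. Theorem A and consequences

**Corollary 4.** *Formula-SAT on formulas of size $s\ge 2$ on $n$ inputs reduces, in time $O(N)$, to one instance of LCS, and also to one instance of edit distance, on binary strings of length at most $N=O(2^{n/2}s\log s)$.*

*Proof.* Discard unused variables, so that $n\le s$, and add a dummy variable if $n$ is odd. Split the variables into two equal groups. Apply Theorem 1 to the lists of all assignments to each group. ∎

**Recovering Theorem A.** Binary strings are strings over any alphabet of size $\sigma\ge2$, and $\log s=O(s^{\varepsilon}/\varepsilon)$ uniformly in $\varepsilon>0$. So Corollary 4 gives length $O(2^{n/2}s^{1+\varepsilon})$ for every fixed $\varepsilon>0$ and every alphabet, which implies Theorem A. Nothing is lost in the hidden dependence on $\sigma$. Taking $\varepsilon=1/\log\log\sigma$ gives a leading factor $O(\log\log\sigma)$, whereas the proof in [1] absorbs a factor $(\log\sigma)^{1/4}$.

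**Equal lengths.** If the two LCS strings must have the same length, use
$$X'=X\,1^{|Y|}\,0^{|Y|-|X|},\qquad Y'=Y\,1^{|Y|},$$
noting that $|X|\le|Y|$ by (C). A common subsequence that uses one of the new zeros lies within $Y$, so it has length at most $|Y|$. The new zeros therefore do not help. Removing them and then the common suffix gives $\mathrm{LCS}(X',Y')=\mathrm{LCS}(X,Y)+|Y|$.

**Bipartite formulas.** The lists in Theorem 1 are arbitrary, so it also implies the Formula-Pair version of Theorem A [1, Theorem 2.2]. In particular, it covers formulas whose leaves are arbitrary functions of one half of the variables: tabulate those functions and treat each leaf as a new variable.

**Shaving logarithms.** In the machine model of [1], a SAT algorithm simulates each step of the string algorithm in time $n^{1+o(1)}$. Suppose that binary LCS or binary edit distance can be solved in time $O(N^2/\log^{7+\varepsilon}N)$. By Corollary 4, satisfiability of formulas of size $s=n^{3+\varepsilon/4}$ can then be decided in time
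$$
\frac{2^n s^2\, n^{1+o(1)}}{n^{7+\varepsilon}}=\frac{2^n}{n^{\varepsilon/2-o(1)}} .
$$
This would refute the hypothesis of [1] that formulas of size $n^{3+\Omega(1)}$ admit no SAT algorithm running in time $2^n/n^{\Omega(1)}$. Their barrier, proved for LCS over alphabets of size $\omega(1)$, therefore holds for both LCS and edit distance over two letters.

## References

[1] A. Abboud and K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018. arXiv:1804.08978. Numbering refers to the arXiv version.

[2] A. Abboud, T. D. Hansen, V. Vassilevska Williams and R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. STOC 2016. arXiv:1511.06022.

[3] D. A. Mix Barrington, C.-J. Lu, P. B. Miltersen and S. Skyum. Searching constant width mazes captures the $\mathsf{AC}^0$ hierarchy. STACS 1998. ECCC TR97-044.

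[4] K. Bringmann and M. Künnemann. Multivariate fine-grained complexity of longest common subsequence. SODA 2018. arXiv:1803.00938.

[5] M. Lohrey. Compressed subsequence checking is PSPACE-complete. arXiv:2609.14490, 2026.

[6] R. Sethi and J. D. Ullman. The generation of optimal code for arithmetic expressions. *Journal of the ACM* 17(4), 1970.

[7] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348(2–3), 2005.
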